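\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{{\cal O}}
\newcommand{\Pic}{\operatorname{Pic}}
\newcommand{\NE}{\overline{\operatorname{NE}}}

\newtheorem{theo}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\def\finpreuve{\hskip 3pt \vrule height6pt width6pt depth 0pt}

\title{A short proof of the classification of Fano manifolds
with a negative divisor isomorphic to projective space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Tsukioka's classification of the complex Fano
manifolds of dimension $n\geq 3$ in which $\PP^{n-1}$ lies as a divisor with
negative normal bundle. The main step is the Hurwitz formula for a curve on a
surface fibered in conics.
\end{abstract}

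\section{Introduction}

By a Fano manifold we mean a smooth complex projective variety $X$ with
$-K_{X}$ ample. Bonavero, Campana and Wi\'sniewski \cite{BCW} determined the
Fano manifolds of dimension $n\geq 3$ which contain $\PP^{n-1}$ with normal
bundle $\OO(-1)$, and Tsukioka \cite{Tsu} extended their list to every negative
normal bundle. This note gives a simpler proof of his result.

\begin{theo}[Tsukioka]\label{main}
Let $E\simeq\PP^{n-1}$ be a divisor on a Fano manifold $X$ of dimension
$n\geq 3$, with $N_{E/X}\simeq\OO_{\PP^{n-1}}(-d)$ and $d>0$. Then one of the
following descriptions holds, up to isomorphism.
\begin{enumerate}
\item $X=\PP(\OO_{\PP^{n-1}}\oplus\OO_{\PP^{n-1}}(-d))$ with $0<d<n$, and $E$
is the section with normal bundle $\OO_{\PP^{n-1}}(-d)$.
\item $X$ is obtained from a manifold $Z$ by blowing up a smooth hypersurface
$W$ of degree $r$ of a divisor $E'\simeq\PP^{n-1}$, the divisor $E$ is the
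strict transform of $E'$, and either
\begin{enumerate}
\item $Z=\PP^{n}$, $E'$ is a hyperplane and $2\leq r\leq n$; or
\item $Z=\PP(\OO_{\PP^{n-1}}\oplus\OO_{\PP^{n-1}}(d'))$, $E'$ is a section with
normal bundle $\OO_{\PP^{n-1}}(d')$, and we have $-n<d'<n$ and $d'<r<n+d'$.
\end{enumerate}
\end{enumerate}
\end{theo}

We keep the plan of \cite{BCW} and \cite{Tsu}: contract an extremal ray on
which $E$ is positive, and do it once more if the contraction is birational.
The difficult case is that of a conic bundle, possibly with singular fibers,
where $E$ has to be shown to be a section. In \cite{Tsu} the base is identified
by Lazarsfeld's theorem on smooth images of projective space \cite{Laz}, and
$E$ is contracted by Grauert's criterion. Intersection numbers then lead to a
Diophantine equation, two solutions of which have to be excluded separately.
Among later works, Fujita \cite{Fuj} and Casagrande and Druel \cite{CD} treat
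Picard number $3$ for more general divisors; their criteria for a divisor to be
a section (\cite[Proposition 2.2]{Fuj}, \cite[Lemma 3.9]{CD}) concern
$\PP^{1}$-bundles. Liu \cite{Liu} allows $E$ to be rational homogeneous of
Picard number $1$, and adapts Tsukioka's computation for conic bundles.

We count ramification points instead. The divisor $E$ meets each component of
a singular conic in one point only. By the Hurwitz formula, it follows that $E$
has degree at most $2$ over the base, and $\PP^{n-1}$ is not a double cover of
any manifold. The bound on the degree also leads to the nefness of
$-(K_{X}+E)$, which provides the second contraction and the same bound for it.
So we need neither the theorems of Lazarsfeld and Grauert nor any divisibility
argument. We also dispense with two other steps of \cite{Tsu}: the proof that
the blow-down $Z$ is Fano, and the comparison of Picard groups through $W$.

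Several ingredients are borrowed. The uniqueness of the negative curve on a
ruled surface is used in \cite{BCW} for $\PP^{1}$-bundles and blow-ups; we
apply it to the components of singular conics as well. The tangency argument
in Lemma \ref{blowup} is a variant of Tsukioka's. The exclusion of a second
blow-up comes from \cite{BCW}, the end of the proof of Proposition \ref{ample}
is a variant of \cite[Lemme 4]{BCW}, and the splitting argument in
Proposition \ref{section} is the standard one, also used in \cite{Tsu}. All
these steps are proved below.

\section{Preliminary results}

Besides the cone and contraction theorems \cite[Theorem 3.7]{KM}, we use two
facts from Mori theory.

The first is the theorem of Ando \cite{Ando}, in the form
\cite[Theorem 1.2]{Wis}. Let $\varphi:V\to Z$ be the contraction of a
$K_{V}$-negative extremal ray $R$ of a projective manifold $V$. If all fibers
have dimension at most $1$, then $Z$ is smooth and
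\begin{enumerate}
\item[(1)] $\varphi$ is a conic bundle (it is flat and its fibers are plane
conics), or
\item[(2)] $\varphi$ is the blow-up of a smooth subvariety of codimension $2$.
\end{enumerate}
This applies as soon as $V$ has a prime divisor $D$ such that $D\cdot R>0$ and
no curve of $D$ has its class in $R$. Indeed, $\varphi_{|D}$ is then finite,
whereas a fiber of dimension $\geq 2$ would meet $D$ in positive dimension.

The second fact is that, on an $n$-dimensional Fano manifold, a rational curve
of anticanonical degree $1$ moves in a proper family of rational curves of
dimension at least $n-2$, whose normalized universal family is a
$\PP^{1}$-bundle \cite[II.1.2 and II.2.11--2.15]{Kol}.

From now on, $(X,E)$ is as in Theorem \ref{main}. For a line $e\subset E$,
adjunction gives $-K_{X}\cdot e=n-d$, so $0<d<n$. Let $R$ be {\it any} extremal
ray of $\NE(X)$ with $E\cdot R>0$; there is one, because $E$ is positive on
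some curve. Let $\varphi:X\to Z$ be its contraction. Since $E$ is negative on
its own curves, none of them lies in $R$. Hence $\varphi_{|E}$ is finite and we
are in case (1) or (2).

\begin{lem}\label{point}
A rational curve $\ell\subset X$ with $-K_{X}\cdot\ell=1$ and $E\cdot\ell>0$
meets $E$ in exactly one point, set-theoretically.
\end{lem}
{\bf Proof.} As $n\geq 3$, the curve $\ell$ moves in a complete one-parameter
family. So there are a $\PP^{1}$-bundle $S\to B$ over a smooth projective curve
and a morphism $g:S\to X$, with two-dimensional image, which maps one fiber
birationally onto $\ell$. No fiber is mapped into $E$, because $E\cdot\ell>0$.
Thus $g^{*}E$ is a nonzero effective divisor whose components dominate $B$.
After a finite base change we may assume that one of them is a section.

Every component $C$ of $g^{*}E$ has $C^{2}<0$. This follows from the Hodge
index theorem if $g$ contracts $C$, and from $g^{*}E\cdot C<0$ otherwise. But
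$S$ has at most one irreducible curve of negative self-intersection: such a
curve spans an edge of the plane cone $\NE(S)$, and the other edge is spanned
by a fiber. Therefore the set $g^{-1}(E)$ is a single section. \finpreuve

\begin{lem}\label{conic}
In case {\rm (1)}, the degree $k$ of $\varphi_{|E}:E\to Z$ is at most $2$.
\end{lem}
{\bf Proof.} Let $C\subset Z$ be a curve cut out by general very ample
divisors. By Bertini's theorem, the surface $S:=\varphi^{-1}(C)$ and the curve
$\Gamma:=E_{|S}$ are smooth. We have $\Gamma^{2}=E\cdot\Gamma<0$. As $S$ is
smooth, each singular fiber of $S\to C$ is a pair of $(-1)$-curves. If $\delta$
is the number of these fibers and $K:=K_{S/C}$, then $K^{2}=-\delta$.

The divisor $kK_{X}+2E$ vanishes on $R$. So $kK+2\Gamma$ has degree zero on
every component of every fiber of $S\to C$, and is therefore numerically a
multiple of a fiber. Hence
$$
0=(kK+2\Gamma)^{2}=-k^{2}\delta+4k\,(K+\Gamma)\cdot\Gamma-4(k-1)\Gamma^{2}.
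$$
By adjunction and the Hurwitz formula, $(K+\Gamma)\cdot\Gamma$ is the degree of
the ramification divisor of $\Gamma\to C$. By Lemma \ref{point}, a singular
fiber contains at most two points of $\Gamma$, so it contributes at least $k-2$
to this degree. If $k\geq 3$, we obtain
$$
(k-2)\delta\ \leq\ (K+\Gamma)\cdot\Gamma
\ =\ \frac{k}{4}\,\delta+\frac{k-1}{k}\,\Gamma^{2}\ <\ \frac{k}{4}\,\delta,
$$
which is absurd since $k-2\geq k/4$. \finpreuve

\begin{lem}\label{blowup}
In case {\rm (2)}, every nontrivial fiber $f$ of $\varphi$ satisfies
$E\cdot f=1$, and $\varphi_{|E}$ is an embedding.
\end{lem}
{\bf Proof.} Let $F$ be the exceptional divisor, and suppose that
$E\cdot f\geq 2$. By Lemma \ref{point}, each $f$ meets $E$ in a single point,
so it is tangent to $E$ there. Let $G$ be an irreducible component of
$E\cap F$, with its reduced structure; its dimension is $n-2\geq 1$. The finite
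map $\varphi_{|G}$ is an immersion at a general point $x\in G$. For the fiber
$f$ through $x$ we thus have
$$
T_{x}F=T_{x}G\oplus T_{x}f\subset T_{x}E.
$$
The subbundles $TE_{|G}$ and $TF_{|G}$ of $TX_{|G}$ agree generically, hence
everywhere. Taking quotients, we get
$\OO_{X}(E)_{|G}\simeq\OO_{X}(F)_{|G}$. This is impossible, because $E_{|E}$ is
negative, while $F_{|E}$ is a nonzero effective divisor on $\PP^{n-1}$ and so
is ample.

Hence $E\cdot f=1$. The scheme-theoretic fibers of the finite map
$\varphi_{|E}$ then have length at most $1$, so it is an embedding. \finpreuve

\begin{lem}\label{nef}
The divisor $-(K_{X}+E)$ is nef.
\end{lem}
{\bf Proof.} It is positive on the extremal rays $R$ with $E\cdot R\leq 0$,
because $X$ is Fano. It is nonnegative on the other ones by Lemmas \ref{conic}
and \ref{blowup}, since a nontrivial fiber has anticanonical degree $2$ in case
(1) and $1$ in case (2). \finpreuve

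\medskip

The next statement will serve for both contractions.

\begin{prop}\label{section}
Let $V$ be a projective manifold of dimension $n\geq 3$, and let $\mu:V\to B$
be a conic bundle which is the contraction of an extremal ray. Let
$D\simeq\PP^{n-1}$ be a divisor with normal bundle $\OO_{\PP^{n-1}}(a)$,
$a\in\Z$, such that $\mu_{|D}$ is finite of degree at most $2$. Then $D$ is a
section of $\mu$ and
$V\simeq\PP(\OO_{\PP^{n-1}}\oplus\OO_{\PP^{n-1}}(a))$. Moreover, there is a
section disjoint from $D$ with normal bundle $\OO_{\PP^{n-1}}(-a)$.
\end{prop}
{\bf Proof.} Suppose that the degree is $2$. Since $D$ and $B$ are smooth, the
cover is locally of the form $t^{2}=h$. So the fixed locus $\{t=0\}$ of the
covering involution has pure codimension $1$. But the fixed locus of an
involution of $\PP^{n-1}$ consists of two disjoint nonempty linear subspaces,
and these cannot both be hyperplanes when $n\geq 3$.

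So the degree is $1$ and $D$ is a section. As $D$ is positive on each component
of each fiber, all fibers are irreducible and reduced. Thus $\mu$ is the
$\PP^{1}$-bundle associated with $\mu_{*}\OO_{V}(D)$. Restriction to $D$ gives
an exact sequence on $B\simeq\PP^{n-1}$,
$$
0\to\OO_{\PP^{n-1}}\to\mu_{*}\OO_{V}(D)\to\OO_{\PP^{n-1}}(a)\to 0,
$$
which splits because $H^{1}(\PP^{n-1},\OO(-a))=0$. The two summands give $D$
and the required second section. \finpreuve

\section{Proof of Theorem \ref{main}}

We fix a contraction $\varphi:X\to Z$ as above and take the two cases in turn.

\begin{prop}
In case {\rm (1)}, the pair $(X,E)$ is as in item 1 of Theorem \ref{main}.
\end{prop}
{\bf Proof.} By Lemma \ref{conic}, Proposition \ref{section} applies to
$(X,E)$ with $a=-d$. We have already seen that $0<d<n$. \finpreuve

\begin{prop}
In case {\rm (2)}, the pair $(X,E)$ is as in item 2(a) or 2(b) of
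Theorem \ref{main}.
\end{prop}
{\bf Proof.} Let $W$ be the center of $\varphi$ and $F$ the exceptional
divisor. By Lemma \ref{blowup}, $E':=\varphi(E)$ is isomorphic to $\PP^{n-1}$
and contains $W$ as a smooth hypersurface, of degree $r\geq 1$ say. We have
$$
\varphi^{*}E'=E+F,\qquad \varphi^{*}(K_{Z}+E')=K_{X}+E.
$$
By the first equality, $N_{E'/Z}$ has degree $d'=r-d$. So $0<d<n$ reads
\begin{equation}\label{range}
d'<r<n+d'. \tag{$*$}
\end{equation}
By the second equality and Lemma \ref{nef}, $-(K_{Z}+E')$ is nef. Choose an
extremal ray $R'$ of $\NE(Z)$ with $E'\cdot R'>0$. Then $K_{Z}\cdot R'<0$, so
$R'$ has a contraction $\mu:Z\to Z'$.

\medskip

{\it Suppose that $\mu$ contracts a curve of $E'$.} By Proposition \ref{ample}
below, $Z\simeq\PP^{n}$ and $E'$ is a hyperplane. Then $d'=1$, and
\eqref{range} gives $2\leq r\leq n$. This is item 2(a).

\medskip

{\it Suppose that $\mu$ is finite on $E'$.} Then Ando's theorem applies to
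$\mu$. If $\mu$ were a blow-up, its exceptional divisor would cut a
hypersurface on $E'\simeq\PP^{n-1}$, and so would meet $W$, as $n\geq 3$. A
nontrivial fiber $m$ through a point of $W$ is not contained in $E'$, and its
strict transform $\tilde{m}$ would satisfy
$$
-K_{X}\cdot\tilde{m}=1-F\cdot\tilde{m}\leq 0,
$$
against the ampleness of $-K_{X}$.

So $\mu$ is a conic bundle. For a fiber $m$, nefness gives
$E'\cdot m\leq -K_{Z}\cdot m=2$. By Proposition \ref{section}, $E'$ is a
section and $Z\simeq\PP(\OO_{\PP^{n-1}}\oplus\OO_{\PP^{n-1}}(d'))$. The section
disjoint from $E'$ misses $W$, so it lifts to a divisor $\PP^{n-1}\subset X$
with normal bundle $\OO_{\PP^{n-1}}(-d')$. Its lines have anticanonical degree
$n-d'$, whence $d'<n$. Finally $d'>r-n>-n$ by \eqref{range}. This is item 2(b).
\finpreuve

\begin{prop}\label{ample}
Let $Z$ be a projective manifold of dimension $n\geq 3$, and let $\mu:Z\to Z'$
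be the contraction of a $K_{Z}$-negative extremal ray $R'$. Let
$D\simeq\PP^{n-1}$ be a divisor with $D\cdot R'>0$. If $\mu$ contracts a curve
of $D$, then $Z\simeq\PP^{n}$ and $D$ is a hyperplane.
\end{prop}
{\bf Proof.} All curves of $D$ lie in $R'$. So $\mu(D)$ is a point and
$a:=\deg N_{D/Z}$ is positive. If $\dim Z'>0$, a general hyperplane section of
$Z'$ pulls back to a nonzero effective nef divisor $L$ disjoint from $D$. On a
general surface section $S$ of $Z$ we then have $(D_{|S})^{2}>0$,
$D_{|S}\cdot L_{|S}=0$ and $(L_{|S})^{2}\geq 0$, against the Hodge index
theorem. Hence $\rho(Z)=1$, and both $D$ and $-K_{Z}$ are ample.

Kodaira vanishing gives $H^{1}(Z,\OO_{Z})=0$ and $\Pic(Z)=H^{2}(Z,\Z)$. By the
Lefschetz hyperplane theorem \cite[\S 3.1]{PAG}, the restriction
$H^{2}(Z,\Z)\to H^{2}(D,\Z)\simeq\Z$ is injective with torsion-free cokernel
(this includes $n=3$), so it is bijective. Thus $D\sim aH$ with
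$H_{|D}\simeq\OO_{\PP^{n-1}}(1)$. From $aH^{n}=D\cdot H^{n-1}=1$ we get $a=1$
and $D^{n}=1$. The sequence
$0\to\OO_{Z}\to\OO_{Z}(D)\to\OO_{\PP^{n-1}}(1)\to 0$ now shows that $|D|$ is
base point free of dimension $n$. It defines a finite morphism $Z\to\PP^{n}$ of
degree $1$, that is, an isomorphism, which maps $D$ to a hyperplane. \finpreuve

\section{Comments on the bound for the degree}

The proofs of Lemmas \ref{point} and \ref{conic} use only that $E$ is a smooth
prime divisor with ample conormal bundle. The proof of Lemma \ref{blowup} needs
in addition that $F_{|E}$ is ample, which holds if $\rho(E)=1$. We have
therefore also proved the following.

\begin{prop}
Let $E$ be a smooth prime divisor with ample conormal bundle on a Fano manifold
$X$ of dimension $n\geq 3$. If $\varphi:X\to Z$ is a conic bundle contracting
an extremal ray on which $E$ is positive, then $\varphi_{|E}$ has degree at
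most $2$. If $\rho(E)=1$, then $-(K_{X}+E)$ is nef.
\end{prop}

In this generality the degree $2$ does occur, with $E$ a quadric covering
$\PP^{n-1}$; see Theorem 1.2 in the corrected version of \cite{Liu}. For
$E\simeq\PP^{n-1}$, it is the fixed locus of the involution in
Proposition \ref{section} that rules it out.

\begin{thebibliography}{99}

\bibitem{Ando} T.~Ando, {\it On extremal rays of the higher dimensional
varieties}, Invent. Math. {\bf 81} (1985), 347--357.

\bibitem{BCW} L.~Bonavero, F.~Campana and J.~A.~Wi\'sniewski,
{\it Vari\'et\'es complexes dont l'\'eclat\'ee en un point est de Fano},
C. R. Math. Acad. Sci. Paris {\bf 334} (2002), 463--468; arXiv:math/0106047.

\bibitem{CD} C.~Casagrande and S.~Druel, {\it Locally unsplit families of
rational curves of large anticanonical degree on Fano manifolds},
Int. Math. Res. Not. (2015), 10756--10800; arXiv:1212.5083.

\bibitem{Fuj} K.~Fujita, {\it Fano manifolds having $(n-1,0)$-type extremal
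rays with large Picard number}, arXiv:1212.4977.

\bibitem{Kol} J.~Koll\'ar, {\it Rational curves on algebraic varieties},
Springer, 1996.

\bibitem{KM} J.~Koll\'ar and S.~Mori, {\it Birational geometry of algebraic
varieties}, Cambridge University Press, 1998.

\bibitem{Laz} R.~Lazarsfeld, {\it Some applications of the theory of positive
vector bundles}, in Complete intersections (Acireale, 1983), Lecture Notes in
Math. {\bf 1092}, Springer, 1984, 29--61.

\bibitem{PAG} R.~Lazarsfeld, {\it Positivity in algebraic geometry I},
Springer, 2004.

\bibitem{Liu} J.~Liu, {\it Fano manifolds containing a negative divisor
isomorphic to a rational homogeneous space of Picard number one},
Internat. J. Math. {\bf 31} (2020), 2050066; corrected version,
arXiv:1905.07752.

\bibitem{Tsu} T.~Tsukioka, {\it Classification of Fano manifolds containing a
negative divisor isomorphic to projective space}, Geom. Dedicata {\bf 123}
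(2006), 179--186; arXiv:math/0510148.

\bibitem{Wis} J.~A.~Wi\'sniewski, {\it On contractions of extremal rays of Fano
manifolds}, J. Reine Angew. Math. {\bf 417} (1991), 141--157.

\end{thebibliography}

\end{document}
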